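\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\kk{{\mathbb K}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\ad{{\cal A}}
\def\dom{{\rm dom}}
\def\res{\upharpoonright}
\def\forces{\Vdash}
\def\zz{\dot z}
\def\bb{\dot b}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\begin{center}
{\large A $\Delta$-set with $2^{\aleph_0}<2^{\aleph_1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\par\centerline{Abstract}\par
A $\Delta$-set is an uncountable set of reals in which every decreasing
sequence of subsets with empty intersection can be enlarged to a decreasing
sequence of relatively open sets with empty intersection. Every Q-set is a
$\Delta$-set, and if there is a Q-set then $2^{\aleph_0}=2^{\aleph_1}$. We
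prove, from the consistency of ZFC alone, that a $\Delta$-set can exist while
$2^{\aleph_0}<2^{\aleph_1}$. Hence this inequality does not imply that
separable countably paracompact Moore spaces are metrizable.
\end{quote}

Reed \cite{reed2} asked whether the existence of a $\Delta$-set implies
$2^{\aleph_0}=2^{\aleph_1}$. The question is listed as open by Leiderman and
Szeptycki \cite[Problem 1.3]{LS}. We show that the answer is no. Recall that
an uncountable $X\subseteq 2^\omega$ is a Q-set iff all its subsets are
relatively $G_\delta$. It is a $\Delta$-set (Reed and van Douwen, see
\cite{reed1}) iff for all subsets $D_0\supseteq D_1\supseteq\cdots$ of $X$ with
empty intersection there are open sets $U_0\supseteq U_1\supseteq\cdots$ with
$D_n\subseteq U_n$ and $X\cap\bigcap_n U_n=\emptyset$.

The question comes from the theory of Moore spaces. There is a separable normal
nonmetrizable Moore space iff there is a Q-set, and Jones \cite{jones} proved
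that $2^{\aleph_0}<2^{\aleph_1}$ excludes such spaces. Przymusi\'nski \cite{prz}
proved that there is a separable countably paracompact nonmetrizable Moore
space iff there is a $\Delta$-set. So what is being asked is whether Jones'
theorem holds with countable paracompactness in place of normality.

Under CH it does (Fleissner \cite{fleissner}). More generally, a $\Delta$-set
gives a dominating family in $\omega^{\omega_1}$ of size at most
$2^{\aleph_0}$, see Watson \cite{watson}. Jech and Prikry \cite{JP} showed that
if such a family exists and $2^{\aleph_0}<2^{\aleph_1}$, then
$2^{\aleph_0}\geq\aleph_{\omega_1}$, and that if in addition $2^{\aleph_0}$ is
regular, then there is an inner model with a measurable cardinal. In our model
the continuum is $\aleph_{\omega_1}$, the least value that remains. In the
other direction, Knight \cite{knight} published a consistency proof for a
$\Delta$-set which is not a Q-set. See \cite{LS} for its status; we do not use
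it.

Judah and Shelah \cite{JS} and Miller \cite{miller} force a Q-set while
protecting another object, respectively a small dominating family in
$\omega^\omega$ and a MAD family. We get the Q-sets first, and then add many
reals while protecting their $\Delta$-property. The forcing that adds the reals
is of the kind introduced by Grigorieff \cite{grig}. As in Jensen
\cite{jensen}, its fusions are themselves added generically. They increase
modulo finite on uncountable sets, and the way we confine their exceptions is
suggested by Koszmider's strong chains \cite{kosz}. The use of a preparatory
forcing whose conditions are small ccc posets is due to Shelah, see
\cite{shelah}.

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC together with the statements that there is
a $\Delta$-set and that $2^{\aleph_0}=\aleph_{\omega_1}<2^{\aleph_1}$.
\end{theorem}

We deduce this from the following.

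\begin{theorem}\label{general}
Let $M$ be a countable transitive model of ZFC in which
$2^{\aleph_1}=\aleph_2\leq\lambda=\lambda^{\aleph_0}$. There are generic
extensions $M\subseteq V\subseteq V[G]$, all with the same cofinalities, such
that:
\begin{enumerate}
\item[(a)] $V$ satisfies ${\rm MA}_{\aleph_1}$ and $2^{\aleph_1}=\aleph_2$;
\item[(b)] for every $f:\omega_1\to V$ in $V[G]$ there is $\Phi\in V$ such that
$\Phi(\gamma)$ is finite and $f(\gamma)\in\Phi(\gamma)$ for all
$\gamma<\omega_1$;
\item[(c)] in $V[G]$, $2^{\aleph_0}=\lambda$ and
$2^{\aleph_1}=(\lambda^{\aleph_1})^M$.
\end{enumerate}
\end{theorem}

\noindent Proof of Theorem \ref{main}\par\noindent
Let $M$ satisfy GCH and let $\lambda=\aleph_{\omega_1}$. By (c), in $V[G]$ we
have $2^{\aleph_0}=\aleph_{\omega_1}$ and $2^{\aleph_1}=\aleph_{\omega_1+1}$.
Take any $X\subseteq 2^\omega$ in $V$ of size $\aleph_1$. By
${\rm MA}_{\aleph_1}$ it is a Q-set in $V$ (see \cite{MS}). We check that it is
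a $\Delta$-set in $V[G]$.

Given the sets $D_n$, let $f(x)$ be the least $n$ with $x\notin D_n$. By (b)
there is $g:X\to\omega$ in $V$ with $f\leq g$ everywhere. In $V$ choose closed
sets $C_{m,l}\subseteq 2^\omega$ with $g^{-1}\{m\}=X\cap\bigcup_l C_{m,l}$, and
put
$$U_n=2^\omega\setminus\bigcup_{m,l\leq n}C_{m,l}.$$
These open sets decrease, and no point of $X$ lies in all of them. If
$x\in D_n$, then $g(x)\geq f(x)>n$, so $x\in U_n$.
\qed

\bigskip
\noindent Proof of Theorem \ref{general}\par\noindent
The model $V$ will contain a family of partial functions from
$\lambda\times\omega$ to $2$, each of size at most $\aleph_1$, which is directed
under inclusion modulo finite. The last forcing consists of the partial
functions almost contained in a member of the family. To get (b) we need very
generic upper bounds for $\aleph_1$ members at a time. The difficulty is to add
these by a ccc forcing without filling up any row $\{\alpha\}\times\omega$.

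\begin{center}
The preparatory forcing
\end{center}

We work in $M$. A {\em point} is an element of $\lambda\times\omega$. An
{\em assignment} is a function from the set of points to $\{0,1,*\}$, where $*$
is to be read as ``undefined''.

\bigskip
Define. For $a,b\in\{0,1,*\}$ let $a\preceq b$ iff $a=*$ or $a=b$. For
assignments, $z\preceq z'$ means that $z(y)\preceq z'(y)$ at every point $y$, and
$z\preceq^* z'$ means that this holds at all but finitely many points. A
{\em patch} on a set $I$ of points is a function $t$ from a finite subset of $I$
to $\{0,1,*\}$. We write $z[t]$ for the assignment which agrees with $t$ on
$\dom(t)$ and with $z$ elsewhere.

\bigskip
Define. $k=(Q,S,\zz)\in\kk$ iff
\begin{enumerate}
\item $Q$ is a ccc preorder with a largest element, whose underlying set is a
subset of $\omega_2$ of size at most $\aleph_1$;
\item $S\subseteq\lambda$ has size at most $\aleph_1$ (write $I=S\times\omega$);
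\item $\zz$ is a nice $Q$-name for an assignment which has value $*$ at every
point outside $I$, and at infinitely many points of every row.
\end{enumerate}
The parts of $k'$ are called $Q',S',\zz',I'$, and similarly with subscripts.
When we enlarge a poset, we tacitly rename the new elements as ordinals below
$\omega_2$, and we tacitly replace names by nice names.

\bigskip
Define. $k'\leq k$ iff $Q$ is a complete suborder of $Q'$, $S\subseteq S'$, and
every $q'\in Q'$ has a trace on $k$. Here a {\em trace} of $q'$ on $k$ is a pair
$(q,t)$, with $q\in Q$ and $t$ a patch on $I$, such that:
\begin{quote}
for every $r\leq q$ in $Q$ and every finite $F\subseteq I\setminus\dom(t)$, there
is $r'\leq q',r$ in $Q'$ which forces
$$t\subseteq\zz',\qquad \zz'\res F=\zz\res F,\qquad \zz[t]\preceq\zz'.$$
\end{quote}
Thus $\zz'$ almost extends $\zz$, but outside a finite set no condition can
prevent us from leaving finitely many given points as they were. A trace remains
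a trace when $q$ is strengthened.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The relation $\leq$ is a preorder, and $k'\leq k$ implies
$\forces_{Q'}\zz\preceq^*\zz'$.
\item[(b)] If $\zz'$ is a $Q$-name forced to differ from $\zz$ at only finitely
many points, all in $I$, then $(Q,S,\zz')\leq k$.
\item[(c)] If $S\subseteq S'\in[\lambda]^{\leq\aleph_1}$, then
$(Q,S',\zz)\leq k$.
\item[(d)] $\kk$ has the $\aleph_3$-cc.
\end{enumerate}
\end{lemma}
\proof
For reflexivity and for (c), $(q,\emptyset)$ is a trace of $q$. The second
assertion of (a) holds because every $q'$ has an extension forcing
$\zz[t]\preceq\zz'$ for some patch $t$.

For transitivity let $k''\leq k'\leq k$ and $q''\in Q''$. Let $(q',t')$ be a trace
of $q''$ on $k'$, and let $(q,t)$ be a trace of $q'$ on $k$. Let $u$ be the patch
with domain $(\dom(t)\cup\dom(t'))\cap I$ which follows $t'$ where $t'$ is defined
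and follows $t$ elsewhere. Suppose that $r\leq q$ and that
$F\subseteq I\setminus\dom(u)$ is finite. Apply the trace $(q,t)$ to $r$ and $F$ to
get $r'$. Then apply $(q',t')$ to $r'$ and $F\cup(\dom(t)\setminus\dom(t'))$. The
resulting condition forces $u\subseteq\zz''$, $\zz''\res F=\zz\res F$ and
$\zz[u]\preceq\zz''$. So $(q,u)$ is a trace of $q''$ on $k$.

For (b), extend a given $q$ to some $q_1$ forcing $\zz'=\zz[t]$, where $t$ is a
patch on $I$. Then $(q_1,t)$ is a trace of $q$.

For (d) we use $2^{\aleph_1}=\aleph_2$. By counting and the $\Delta$-system lemma,
among any $\aleph_3$ conditions there are two, $k_1$ and $k_2$, with the same poset
$Q$ and the same names for the values on $I_1\cap I_2$. Let $\zz$ follow $\zz_1$ on
$I_1$ and $\zz_2$ elsewhere. Then $(Q,S_1\cup S_2,\zz)$ extends both, with
$(q,\emptyset)$ as a trace of $q$.
\qed

\begin{center}
Lower bounds
\end{center}

We build lower bounds only for sequences which come with countable sets $L_j$,
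outside of which the values $0$ and $1$ are never withdrawn.

\bigskip
Define. A sequence $\langle k_j,L_j:j<\theta\rangle$, where $\theta\leq\omega_1$,
is {\em tame} iff (T1)--(T4) below hold for all $i\leq j<\theta$.
\begin{enumerate}
\item[(T1)] $k_j\leq k_i$, $L_j$ is a countable subset of $I_j$, and
$L_i\subseteq L_j$.
\item[(T2)] It is forced that $\zz_i\preceq\zz_j$ off $L_i$.
\end{enumerate}
Let $\bb_j(y)$ name the $\preceq$-largest of the values $\zz_i(y)$ with $i\leq j$
and $y\notin L_i$, or $*$ if there is no such $i$. By (T2) this makes sense, and
the following are forced for $i<j$:
\begin{equation}\label{bfacts}
\bb_j\preceq\zz_j,\qquad \bb_j=\zz_j\mbox{ off }L_j,\qquad
\bb_i\preceq\bb_j,\qquad \bb_i=\bb_j\mbox{ on }L_{i+1}.
\end{equation}
So $\bb_j$ is the part of $\zz_j$ which is permanent.
\begin{enumerate}
\item[(T3)] For every $q\in Q_i$ and finite $F\subseteq I_i$, some $r\leq q$ in
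$Q_j$ forces $\bb_j\res F=\bb_i\res F$.
\item[(T4)] If $j$ is a limit ordinal, then $L_j=\bigcup_{i<j}L_i$ and $k_j$ is the
limit of $\langle k_i,L_i:i<j\rangle$, as defined after the next lemma.
\end{enumerate}

\begin{lemma}\label{succ}
Suppose that a tame sequence has last term $(k_j,L_j)$ and that $k'\leq k_j$. There
is $k_{j+1}=(Q',S',\zz_{j+1})\leq k'$ such that the sequence stays tame when
$(k_{j+1},L_{j+1})$ is appended, for every large enough countable
$L_{j+1}\subseteq I'$.
\end{lemma}
\proof
Let $\zz_{j+1}$ agree with $\zz_j$ where $\zz_j$ is not $*$, and with $\zz'$
elsewhere. This changes $\zz'$ at finitely many points, so $k_{j+1}\leq k'$. Also
$\zz_j\preceq\zz_{j+1}$ is forced, which gives (T2).

The first coordinates of traces on $k_j$ of elements of $Q_{j+1}$ are dense in
$Q_j$. Choose countably many traces $(q_n,t_n)$ such that the $q_n$ are predense.
Suppose $L_{j+1}$ contains $L_j$ and every $\dom(t_n)$. It suffices to check (T3)
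for the pair $j,j+1$. Given $q$ and $F$, take a common extension of $q$ and some
$q_n$, and apply the trace $(q_n,t_n)$ to it and to $F\setminus L_{j+1}$. We get
$r\leq q$ forcing $\zz_{j+1}=\zz_j$, and hence $\bb_{j+1}=\bb_j$, on
$F\setminus L_{j+1}$. On $L_{j+1}$ the equality holds by (\ref{bfacts}).
\qed

\bigskip
Now let $\langle k_j,L_j:j<\delta\rangle$ be tame, where $\delta\leq\omega_1$ is a
limit ordinal.

\bigskip
Define. A {\em triple} is a $\sigma=(j,q,t)$ such that $j<\delta$, $q\in Q_j$, $t$
is a patch on $I_j$, and
$$q\forces\ \bb_j\preceq t\mbox{ on }\dom(t).$$
Put $(j',q',t')\leq(j,q,t)$ iff $j'\geq j$, $q'\leq q$, $t'\supseteq t$, and
$$q'\forces\ \zz_j[t]\preceq\zz_{j'}[t'].$$
Let $Q_\delta$ be the disjoint union of $\bigcup_{j<\delta}Q_j$ and the set of
triples. For $r\in\bigcup_{j<\delta}Q_j$ put $(j,q,t)\leq r$ iff $q\leq r$. No such
$r$ is below a triple. The triples are dense, since $(j,q,\emptyset)\leq q$. Let
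$S_\delta=\bigcup_{j<\delta}S_j$. Let $\zz_\delta$ name the union of the patches of
the triples in the generic filter, with value $*$ off $I_\delta$. The {\em limit} of
the sequence is $k_\delta=(Q_\delta,S_\delta,\zz_\delta)$.

\begin{lemma}\label{triples}
Let $\sigma=(j,q,t)$ be a triple.
\begin{enumerate}
\item[(a)] If $j\leq j'<\delta$, there is $(j',q',t')\leq\sigma$ with
$\dom(t')\subseteq\dom(t)\cup L_j$.
\item[(b)] If $s$ is a patch on $I_j\setminus\dom(t)$, and $q'\leq q$ in $Q_j$ forces
$s\subseteq\zz_j$, then $(j,q',t\cup s)$ is a triple below $\sigma$.
\item[(c)] Suppose $(j,q_1,t_1)$ is a triple, $t\cup t_1$ is a function,
$t\res L_j=t_1\res L_j$, and $q'\leq q,q_1$ in $Q_j$. Then $(j,q',t\cup t_1)$ is a
triple below both.
\end{enumerate}
\end{lemma}
\proof
(a) By (T3) take $q'\leq q$ in $Q_{j'}$ forcing $\bb_{j'}=\bb_j$ on $\dom(t)$. Extend
it to decide the finite set
$$E=\{y\notin\dom(t):\zz_j(y)\not\preceq\zz_{j'}(y)\}$$
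and the values of $\zz_j$ on $E$. Let $t'$ be $t$ together with these values. By
(T2) we have $E\subseteq L_j$, so $\bb_{j'}=\bb_j\preceq\zz_j$ on $E$. Hence
$(j',q',t')$ is a triple, and it is below $\sigma$ by the choice of $E$.

(b) holds because $\bb_j\preceq\zz_j$.

(c) A point $y\in\dom(t_1)\setminus\dom(t)$ lies outside $L_j$, so $q'$ forces
$\zz_j(y)=\bb_j(y)\preceq t_1(y)$. The same holds with $t$ and $t_1$ exchanged.
\qed

\bigskip
Each $Q_i$ is a complete suborder of $Q_\delta$. Indeed, incompatibility is clearly
preserved. Every condition extends to a triple $(j,q,t)$ with $j\geq i$, and a
reduction of $q$ to $Q_i$ is also a reduction of that triple. By (a) and (b), any
point of $I_\delta$ can be put into the domain of the patch. So $\zz_\delta$ names an
assignment, and the definition of triples and their order gives, for $j<\delta$,
\begin{equation}\label{meaning}
(j,q,t)\forces\ t\subseteq\zz_\delta\mbox{ and }\zz_j[t]\preceq\zz_\delta,
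\qquad\qquad \forces\ \bb_j\preceq\zz_\delta.
\end{equation}

\begin{lemma}\label{limit}
Suppose that $\delta<\omega_1$, or that $\delta=\omega_1$ and
$\bigcup_{j<\omega_1}L_j=I_{\omega_1}$. Then $k_\delta\in\kk$, and $k_\delta\leq k_i$
for all $i<\delta$. If $\delta<\omega_1$, the sequence stays tame when $k_\delta$ and
$L_\delta=\bigcup_{j<\delta}L_j$ are appended.
\end{lemma}
\proof
Clearly $|Q_\delta|\leq\aleph_1$. Given $\alpha\in S_\delta$ and $n<\omega$, any
condition extends to a triple $(j,q,t)$ with $\alpha\in S_j$. We can extend $q$ to
force $\zz_j(\alpha,m)=*$ for some $m>n$ with $(\alpha,m)\notin\dom(t)$, and add this
value to $t$. So $\zz_\delta$ has value $*$ at infinitely many points of each row.

To find traces on $k_i$ it is enough to consider triples $\sigma=(j,q,t)$ with
$j\geq i$. Let $(q_0,s)$ be a trace of $q$ on $k_i$. Let $u$ have domain
$(\dom(s)\cup\dom(t))\cap I_i$, following $t$ where $t$ is defined and $s$ elsewhere.
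Given $r\leq q_0$ and a finite $F\subseteq I_i\setminus\dom(u)$, apply the trace to get
$r'\leq q,r$ in $Q_j$. Extend $r'$ to decide $\zz_j\res F$. By Lemma \ref{triples}(b)
we may add to $t$ the values of $\zz_j$ on $F\cup(\dom(s)\setminus\dom(t))$. By
(\ref{meaning}) the resulting triple forces $u\subseteq\zz_\delta$,
$\zz_\delta\res F=\zz_i\res F$ and $\zz_i[u]\preceq\zz_\delta$. So $(q_0,u)$ is a trace
of $\sigma$.

Suppose $\delta<\omega_1$. Off $L_i$ we have $\zz_i=\bb_i\preceq\zz_\delta$, which is
(T2). For (T3), extend $q\in Q_i$ to force $\bb_i\res F=t$ for some $t$. Then $(i,q,t)$
is a triple, and it forces $t=\bb_i\preceq\bb_\delta\preceq\zz_\delta=t$ on $F$. Among
uncountably many triples, uncountably many have the same $j$ and the same
$t\res L_j$. By the $\Delta$-system lemma and the ccc of $Q_j$, two of them satisfy the
hypothesis of Lemma \ref{triples}(c). So $Q_\delta$ is ccc.

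\bigskip
\noindent{\bf Claim}. $Q_{\omega_1}$ is ccc.

\medskip
Proof: Let triples $\sigma_\xi=(j_\xi,q_\xi,t_\xi)$ be given for the limit ordinals
$\xi<\omega_1$. We may assume $j_\xi\geq\xi$. Let $(r_\xi,u_\xi)$ be a trace of $q_\xi$
on $k_\xi$. By (T4) and Lemma \ref{triples}, we may strengthen $r_\xi$ to a triple
$$r_\xi=(i_\xi,p_\xi,s_\xi)\in Q_\xi,\qquad i_\xi<\xi,$$
such that $Y_\xi=\dom(s_\xi)$ contains both $\dom(u_\xi)$ and $\dom(t_\xi)\cap I_\xi$.
Since $r_\xi$ forces $s_\xi\subseteq\zz_\xi$, we still have a trace if we extend $u_\xi$
to all of $Y_\xi$ using the values of $s_\xi$. So assume $\dom(u_\xi)=Y_\xi$.

The sets $L_\xi$ are countable, increasing and continuous. By pressing down there is a
stationary set of $\xi$ on which
$$i_\xi=i,\qquad s_\xi\res L_\xi=s,\qquad u_\xi\res L_\xi=u,\qquad t_\xi\res L_\xi=t$$
are constant. Let $R=\dom(s)=\dom(u)$, and note that $\dom(t)\subseteq R$. Pass to an
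uncountable subset in which $\xi<\zeta$ implies $j_\xi<\zeta$ and
$Y_\xi\cup\dom(t_\xi)\subseteq L_\zeta$. Since $Q_i$ is ccc, there are $\xi<\zeta$ in this
set and $p\leq p_\xi,p_\zeta$ in $Q_i$. Put
$$Z=Y_\zeta\setminus L_\zeta,\qquad J=\dom(t_\xi)\setminus L_\xi.$$
Then $Y_\zeta=R\cup Z$, the set $Z\subseteq I_i$ is disjoint from $Y_\xi$, and
$J\subseteq L_\zeta$ is disjoint from $Y_\zeta$. We build a common extension of
$\sigma_\xi$ and $\sigma_\zeta$ in three steps.

\medskip
\noindent Step 1. By Lemma \ref{triples}(c), $r=(i,p,s_\xi\cup s_\zeta)$ is a triple of
$Q_\xi$ below $r_\xi$. Apply the trace of $q_\xi$ to $r$ and $Z$. We get $a\leq q_\xi,r$
in $Q_{j_\xi}$ forcing
$$u_\xi\subseteq\zz_{j_\xi},\qquad \zz_{j_\xi}=\zz_\xi=s_\zeta\mbox{ on }Z,\qquad
\zz_\xi\preceq\zz_{j_\xi}\mbox{ off }Y_\xi.$$
Moreover
\begin{equation}\label{offR}
a\forces\ \zz_i\preceq\zz_{j_\xi}\mbox{ off }R.
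\end{equation}
Off $L_i$ this is (T2). A point of $L_i\setminus R$ is outside $Y_\xi\cup Y_\zeta$, so
there $\zz_i\preceq\zz_\xi\preceq\zz_{j_\xi}$.

\medskip
\noindent Step 2. Let $v=s_\zeta\cup(t_\xi\res J)$ and $r'=(j_\xi,a,v)$. This is a triple
of $Q_\zeta$, because $a$ forces
\begin{itemize}
\item on $R$, that $\bb_{j_\xi}=\bb_\xi\preceq\zz_\xi=s$, since $R\subseteq L_\xi$ and
$a\leq r$;
\item on $Z$, that $\bb_{j_\xi}\preceq\zz_{j_\xi}=s_\zeta$;
\item on $J$, that $\bb_{j_\xi}\preceq t_\xi$, since $a\leq q_\xi$.
\end{itemize}
Also $r'\leq r_\zeta$. For this we need $a$ to force
$\zz_i[s_\zeta]\preceq\zz_{j_\xi}[v]$. On $Y_\zeta$ the two sides agree. On $J$, which
misses $L_i$, we have $\zz_i=\bb_i\preceq\bb_{j_\xi}\preceq t_\xi$. Elsewhere
(\ref{offR}) applies.

Now apply the trace of $q_\zeta$ to $r'$ and $J$. We get $c\leq q_\zeta,r'$ in
$Q_{j_\zeta}$ forcing
$$u_\zeta\subseteq\zz_{j_\zeta},\qquad \zz_{j_\zeta}=\zz_\zeta=t_\xi\mbox{ on }J,\qquad
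\zz_\zeta\preceq\zz_{j_\zeta}\mbox{ off }Y_\zeta.$$

\medskip
\noindent Step 3. Let $w=t_\xi\cup t_\zeta=t_\zeta\cup(t_\xi\res J)$. This is a patch, since
$J$ misses $\dom(t_\zeta)$. As $c\leq q_\zeta$ and $c$ forces $\zz_{j_\zeta}=w$ on $J$,
Lemma \ref{triples}(b) shows that $\sigma=(j_\zeta,c,w)$ is a triple below $\sigma_\zeta$.
We have $c\leq r'\leq a\leq q_\xi$. So to see that $\sigma\leq\sigma_\xi$, it remains to
check that $c$ forces $\zz_{j_\xi}(y)\preceq\zz_{j_\zeta}[w](y)$ for each
$y\notin\dom(t_\xi)$.

\medskip
\noindent Case 1. $y\notin L_\zeta$. Then
$\zz_{j_\xi}(y)=\bb_{j_\xi}(y)\preceq\bb_{j_\zeta}(y)$. The last value is
$\preceq\zz_{j_\zeta}(y)$, and it is $\preceq w(y)$ if $y\in\dom(w)$.

\medskip
\noindent Case 2. $y\in R$. Then $y\notin\dom(w)$, and
$\zz_{j_\xi}(y)=u(y)=\zz_{j_\zeta}(y)$.

\medskip
\noindent Case 3. $y\in L_\zeta\setminus R$. Then $y$ is outside $\dom(w)$, $\dom(v)$ and
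$Y_\zeta$. So $\zz_{j_\xi}(y)\preceq\zz_\zeta(y)$ by (\ref{meaning}) for $r'$, and
$\zz_\zeta(y)\preceq\zz_{j_\zeta}(y)$ by the choice of $c$.

\medskip
This proves the Claim and the lemma.
\qed

\begin{lemma}\label{dist}
The intersection of $\aleph_1$ dense open subsets of $\kk$ is dense.
\end{lemma}
\proof
Starting from any $k_0$ and $L_0=\emptyset$, use Lemmas \ref{succ} and \ref{limit} to
build a tame sequence of length $\omega_1$ with $k_{j+1}$ in the $j$th dense open set.
Since we are free to enlarge $L_{j+1}$, bookkeeping gives
$\bigcup_jL_j=\bigcup_jI_j$. The limit $k_{\omega_1}$ is below every $k_j$.
\qed

\begin{center}
The intermediate model
\end{center}

Let $K$ be $\kk$-generic over $M$. By Lemmas \ref{basic} and \ref{dist}, $M[K]$ has the
same cofinalities as $M$ and the same $\omega_1$-sequences of elements of $M$, and any
$\aleph_1$ members of $K$ have a lower bound in $K$. For $k\in K$ write
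$k=(Q_k,S_k,\zz_k)$, and let
$$\qq=\bigcup_{k\in K}Q_k.$$
Each $Q_k$ is a complete suborder of $\qq$, and any $\aleph_1$ elements of $\qq$ lie in a
single $Q_k$. So $\qq$ is ccc, and it has size at most $\aleph_2$. Let $H$ be
$\qq$-generic over $M[K]$ and put $V=M[K][H]$. In $V$ we still have
$2^{\aleph_1}=\aleph_2$ and $\lambda^{\aleph_0}=\lambda$, and $\lambda^{\aleph_1}$ has not
changed. A nice $\qq$-name of size at most $\aleph_1$ belongs to $M$ and is a $Q_k$-name
for some $k\in K$.

\begin{lemma}
$V$ satisfies ${\rm MA}_{\aleph_1}$.
\end{lemma}
\proof
In $V$, let $B$ be a ccc poset on $\omega_1$, and let $\aleph_1$ dense subsets of $B$ be
given. All of these lie in $M[H\cap Q_k]$ for some $k\in K$. Let $\dot B\in M$ be a
$Q_k$-name for $B$. For $k'\leq k$, let $\dot B'$ be a $Q'$-name for $\dot B$ if that is a
ccc poset in the extension by $Q'$, and for the trivial poset otherwise. Replace
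$Q'*\dot B'$ by a dense subset of size at most $\aleph_1$ containing $Q'$. Then
$(Q'*\dot B',S',\zz')\leq k'$, since $(q,\emptyset)$ is a trace of $(q,\dot e)$. Conditions
of this form are dense below $k$, so one of them is in $K$. Being ccc in $V$, the poset $B$
is ccc in $M[H\cap Q']$. Hence $V$ contains a filter on $B$ which is generic over
$M[H\cap Q']$.
\qed

\begin{center}
Adding $\lambda$ reals
\end{center}

Work in $V$. Let $z_k$ be the value of $\zz_k$ for $k\in K$. The family of all $z_k$ is
directed under $\preceq^*$.

\bigskip
Define. $\pp$ is the set of assignments $p$ such that $p\preceq^*z_k$ for some $k\in K$.
Put $p'\leq p$ iff $p\preceq p'$.

\bigskip
If $p\in\pp$, then $p[t]\in\pp$ for every patch $t$. By directedness, two conditions are
compatible unless one has value $0$ and the other has value $1$ at some point. Each condition
differs from $*$ at no more than $\aleph_1$ points. So $\pp$ has the $\aleph_3$-cc, by the
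$\Delta$-system lemma and $2^{\aleph_1}=\aleph_2$.

\bigskip
Define. Let $D\subseteq\pp$ be dense open and let $F$ be a finite set of points. A condition
$p$ {\em settles $D$ on $F$} iff $p[s]\in D$ for every $s:F\to 2$.

\bigskip
If $p$ settles $D$ on $F$, then so does every $p'\in\pp$ with $p\preceq p'$ off $F$. Also, for
any $p\in\pp$ there is a $p'$ which settles $D$ on $F$ and satisfies $p\preceq p'$ off $F$. To
find it, list the functions $F\to 2$ as $s_1,\ldots,s_n$, put $p_0=p$, choose
$p_l\leq p_{l-1}[s_l]$ in $D$, and let $p'=p_n$.

\begin{lemma}\label{fusion}
Let $p\in\pp$, and let $D_\gamma\subseteq\pp$ be dense open for $\gamma<\omega_1$. There are
$p^*\leq p$ and finite sets $F_\gamma$ such that $p^*$ settles $D_\gamma$ on $F_\gamma$ for
every $\gamma<\omega_1$.
\end{lemma}
\proof
Fix in $M$ a sequence of $\kk*\dot\qq$-names $\dot D_\gamma$ for these sets, forced by every
condition to be dense open in $\dot\pp$.

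\bigskip
\noindent{\bf Claim}. Every $k\in\kk$ has an extension $k^*$ which forces the following to hold
in every extension by $\dot\qq$: for each $\gamma<\omega_1$ and each finite
$F_0\subseteq I^*$, there is a finite $F\supseteq F_0$ such that $\zz^*$ settles $\dot D_\gamma$
on $F$.

\medskip
Proof: In $M$ we build a tame sequence of length $\omega_1$, with $k_0=k$ and with the
bookkeeping of Lemma \ref{dist}. Suppose $k_j$ and $L_j$ are given. There are $k'\leq k_j$ and
$Q'$-names $\dot p=\dot p^j_{\gamma,F}$, for $\gamma\leq j$ and finite $F\subseteq L_j$, such
that
\begin{enumerate}
\item[(i)] $Q'$ forces that $\dot p$ is an assignment equal to $*$ off $I'$, that
$\zz_j\preceq\dot p$ off $F$, and that $\dot p\preceq^*\zz'$;
\item[(ii)] $k'$ forces that $\dot\qq$ forces that $\dot p$ settles $\dot D_\gamma$ on $F$.
\end{enumerate}
To see this, pass to an extension by a $\kk$-generic filter containing $k_j$. There choose
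$\qq$-names for conditions which settle $\dot D_\gamma$ on $F$ and extend $\zz_j$ off $F$. By
the ccc of $\qq$, Lemma \ref{basic}(c) and the directedness of the filter, there is one member
$k''$ of the filter such that all these conditions are forced to be $\preceq^*\zz''$ and to equal
$*$ off $I''$. So the names can be taken to be nice names of size at most $\aleph_1$. They then
belong to $M$, and any strong enough member $k'$ of the filter satisfies (i) and (ii).

Take $k_{j+1}\leq k'$ from Lemma \ref{succ}. For each of the countably many names
$\dot p=\dot p^j_{\gamma,F}$, the set $\{y:\dot p(y)\not\preceq\zz_{j+1}(y)\}$ is forced to be a
finite subset of $I_{j+1}$. Since $Q_{j+1}$ is ccc, we can choose $L_{j+1}$ so large that it is
forced to contain all these sets. At limits use Lemma \ref{limit}. Let $k^*=k_{\omega_1}$.

Fix $\gamma$, $F_0$ and a condition in $Q_{\omega_1}$. By Lemma \ref{triples} the condition
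extends to a triple $\sigma=(j,q,t)$ with $j\geq\gamma$ and
$$F_0\subseteq F:=\dom(t)\subseteq L_j.$$
Let $\dot p=\dot p^j_{\gamma,F}$. Choose $q'\leq q$ in $Q_{j+1}$ deciding the set
$$E=\{y\notin F:\dot p(y)\not\preceq\zz_{j+1}(y)\}$$
and the values of $\dot p$ on $E$. Let $t'$ be $t$ together with these values. Since
$F\cup E\subseteq L_{j+1}$, we have $\bb_{j+1}=\bb_j$ on $F\cup E$. Now $q'$ forces
$\bb_j\preceq t$ on $F$, and $\bb_j\preceq\zz_j\preceq\dot p$ on $E$. So $(j+1,q',t')$ is a
triple. It is below $\sigma$, because $q'$ forces
$$\zz_j[t]\preceq\dot p[t]\preceq\zz_{j+1}[t'].$$
By (\ref{meaning}) it forces $\dot p\preceq\zz_{\omega_1}$ off $F$. By (ii), $\zz_{\omega_1}$ then
settles $\dot D_\gamma$ on $F$. Such triples are dense in $Q_{\omega_1}$, and $k^*$ forces
$Q_{\omega_1}$ to be a complete suborder of $\dot\qq$. This proves the Claim.

\bigskip
Return to $V$. Choose $k\in K$ such that $p\preceq^*z_k$ and $p$ equals $*$ off
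$S_k\times\omega$. By genericity some $k^*\leq k$ as in the Claim belongs to $K$. Let $F_0$ be the
finite set of points where $p\preceq z_{k^*}$ fails, and put $p^*=z_{k^*}[p\res F_0]$. Then
$p^*\leq p$. For each $\gamma$ take $F_\gamma\supseteq F_0$ on which $z_{k^*}$ settles $D_\gamma$.
Since $p^*$ and $z_{k^*}$ agree off $F_\gamma$, so does $p^*$.
\qed

\bigskip
Let $G$ be $\pp$-generic over $V$, and let $h:\lambda\times\omega\to 2$ be the function determined
by $G$. Suppose $f:\omega_1\to V$ is in $V[G]$. Apply Lemma \ref{fusion} to the sets of conditions
deciding $\dot f(\gamma)$. By genericity we may take $p^*\in G$, and then
$p^*[h\res F_\gamma]\in G$ for every $\gamma$. So there is a sequence
$\langle F_\gamma,e_\gamma:\gamma<\omega_1\rangle$ in $V$, where $e_\gamma$ is a function on the
finite set $2^{F_\gamma}$, such that
\begin{equation}\label{reading}
f(\gamma)=e_\gamma(h\res F_\gamma)\qquad\mbox{for all }\gamma<\omega_1.
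\end{equation}
This proves (b). It follows from (b) that $\omega_1$ and $\omega_2$ remain regular, and larger
regular cardinals are preserved by the $\aleph_3$-cc.

Every condition has value $*$ at infinitely many points of each row. So for
$\alpha\neq\beta$ it is dense to make $h(\alpha,m)\neq h(\beta,m)$ for some $m$, and hence
$2^{\aleph_0}\geq\lambda$ in $V[G]$. On the other hand, by (\ref{reading}) each function
$\omega\to2$ in $V[G]$ is determined by $h$ and a sequence
$\langle F_n,e_n:n<\omega\rangle\in V$ with $e_n:2^{F_n}\to2$. In $V$ there are only
$\lambda^{\aleph_0}=\lambda$ such sequences. So $2^{\aleph_0}=\lambda$. In the same way
$2^{\aleph_1}\leq(\lambda^{\aleph_1})^M$, and the reverse inequality holds because
$2^{\aleph_1}=(2^{\aleph_0})^{\aleph_1}$. This proves (c) and Theorem \ref{general}.
\qed

\bigskip
Remark. Over GCH, the same proof gives a $\Delta$-set with
$2^{\aleph_0}=\lambda<2^{\aleph_1}$ for every singular $\lambda$ of cofinality $\omega_1$. The
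continuum can also be regular, if we use the large cardinals that \cite{JP} shows to be
unavoidable. Suppose $\kappa$ is a singular strong limit of cofinality $\omega_1$ with
$2^\kappa>\kappa^+$. This is consistent relative to a supercompact cardinal (Magidor
\cite{magidor}). After a small collapse we may assume $2^{\aleph_1}=\aleph_2$. Then
$\lambda=\kappa^+$ satisfies $\lambda^{\aleph_0}=\lambda<\lambda^{\aleph_1}$. So Theorem
\ref{general} gives a model with a $\Delta$-set in which $2^{\aleph_0}=\kappa^+<2^{\aleph_1}$.

\bigskip
The same model decides the analogue of Jones' lemma for property (a), which was studied by
da Silva \cite{silva}. A space has {\em property (a)} iff for every open cover ${\cal U}$ and
every dense set $D$ there is a set $P\subseteq D$, closed and discrete in the space, such that the
members of ${\cal U}$ which meet $P$ still cover. For an uncountable almost disjoint family $\ad$,
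the space $\Psi(\ad)$ is a separable locally compact Moore space in which $\ad$ is closed and
discrete. So it is not metrizable, and if $2^{\aleph_0}<2^{\aleph_1}$ it is not normal.

\begin{theorem}
It is relatively consistent with ZFC that $2^{\aleph_0}<2^{\aleph_1}$ and there is an uncountable
almost disjoint family $\ad$ such that $\Psi(\ad)$ is countably paracompact and has property (a).
\end{theorem}
\proof
Let $V[G]$ and $X$ be as in the proof of Theorem \ref{main}. Let $\ad=\{a_x:x\in X\}$, where
$a_x=\{x\res n:n<\omega\}$. The space is $2^{<\omega}\cup\ad$. The points of $2^{<\omega}$ are
isolated, and $a_x$ has the basic neighborhoods $N(x,n)=\{a_x\}\cup\{x\res l:l\geq n\}$.

For countable paracompactness, let $C_n$ be decreasing closed sets with empty intersection. We need
open sets $O_n\supseteq C_n$ whose closures have empty intersection. Take open sets
$U_n\subseteq2^\omega$ given by the $\Delta$-property for $D_n=\{x:a_x\in C_n\}$, and put
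$$O_n=C_n\cup\{s\in2^{<\omega}:|s|\geq n\mbox{ and }[s]\subseteq U_n\}.$$
This set is open. If $x\notin U_n$, then $a_x$ is not in the closure of $O_n$. Each isolated point
lies in only finitely many $O_n$. So the closures have empty intersection.

For property (a), let ${\cal U}$ be an open cover. Choose $f:X\to\omega$ so that each $N(x,f(x))$
lies inside a member of ${\cal U}$, and take $g\geq f$ in $V$. Szeptycki and Vaughan \cite{SV} proved
that $\Psi(\ad)$ has property (a) whenever $|\ad|<{\mathfrak p}$, and this holds in $V$. Apply it in
$V$ to the cover consisting of the sets $N(x,g(x))$ and the isolated singletons. We get
$P_0\subseteq2^{<\omega}$ which meets every $N(x,g(x))$ and has finite intersection with every $a_x$.
In $V[G]$, the members of ${\cal U}$ which meet $P_0$ cover an open set containing $\ad$. Its
complement $P_1$ is a closed set of isolated points. Then $P=P_0\cup P_1$ is closed and discrete,
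lies in every dense set, and is as required.
\qed

\bigskip
Remark. Our model has ${\mathfrak b}>\aleph_1$. Indeed, by (b) any $\aleph_1$ elements of
$\omega^\omega$ are pointwise below $\aleph_1$ elements from $V$, and these are bounded by
${\rm MA}_{\aleph_1}$. So the family $\ad$ above is not maximal, and no other family of its size is.
We have not proved the analogue of Miller's theorem \cite{miller} that a MAD family can be a Q-set,
but we expect it to hold:

\begin{conjecture}
It is consistent with $2^{\aleph_0}<2^{\aleph_1}$ that some MAD family is a $\Delta$-set as a
subspace of $2^\omega$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{fleissner} W. G. Fleissner, Separation properties in Moore spaces, Fund. Math. 98 (1978),
279--286.

\bibitem{grig} S. Grigorieff, Combinatorics on ideals and forcing, Ann. Math. Logic 3 (1971),
363--394.

\bibitem{JP} T. Jech and K. Prikry, Cofinality of the partial ordering of functions from $\omega_1$
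into $\omega$ under eventual domination, Math. Proc. Cambridge Philos. Soc. 95 (1984), 25--32.

\bibitem{jensen} R. B. Jensen, Definable sets of minimal degree, in: Mathematical Logic and
Foundations of Set Theory, North-Holland, 1970, 122--128.

\bibitem{jones} F. B. Jones, Concerning normal and completely normal spaces, Bull. Amer. Math. Soc.
43 (1937), 671--677.

\bibitem{JS} H. Judah and S. Shelah, Q-sets, Sierpi\'nski sets, and rapid filters, Proc. Amer. Math.
Soc. 111 (1991), 821--832.

\bibitem{knight} R. W. Knight, $\Delta$-sets, Trans. Amer. Math. Soc. 339 (1993), 45--60.

\bibitem{kosz} P. Koszmider, On the existence of strong chains in $\wp(\omega_1)/{\rm Fin}$,
J. Symbolic Logic 63 (1998), 1055--1062.

\bibitem{LS} A. Leiderman and P. Szeptycki, On $\Delta$-spaces, Israel J. Math. (2025);
arXiv:2307.16047.

\bibitem{magidor} M. Magidor, On the singular cardinals problem I, Israel J. Math. 28 (1977), 1--31.

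\bibitem{MS} D. A. Martin and R. M. Solovay, Internal Cohen extensions, Ann. Math. Logic 2 (1970),
143--178.

\bibitem{miller} A. W. Miller, A MAD Q-set, Fund. Math. 178 (2003), 271--281; arXiv:math/0212335.

\bibitem{prz} T. C. Przymusi\'nski, Normality and separability of Moore spaces, in: Set-Theoretic
Topology, Academic Press, 1977, 325--337.

\bibitem{reed1} G. M. Reed, On normality and countable paracompactness, Fund. Math. 110 (1980),
145--152.

\bibitem{reed2} G. M. Reed, Set-theoretic problems in Moore spaces, in: Open Problems in Topology,
North-Holland, 1990, 163--181.

\bibitem{shelah} S. Shelah, Non-Cohen oracle c.c.c., J. Appl. Anal. 12 (2006), 1--17.

\bibitem{silva} S. G. da Silva, Property (a) and dominating families, Comment. Math. Univ. Carolin.
46 (2005), 667--684.

\bibitem{SV} P. J. Szeptycki and J. E. Vaughan, Almost disjoint families and property (a), Fund.
Math. 158 (1998), 229--240.

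\bibitem{watson} W. S. Watson, Separation in countably paracompact spaces, Trans. Amer. Math. Soc.
290 (1985), 831--842.

\end{thebibliography}

\end{document}
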